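\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\ann}{\mathrm{ann}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\renewcommand{\Re}{\operatorname{Re}}
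\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Gauss-Bonnet with lightlike faces]{The Gauss-Bonnet formula on polyhedral manifolds with lightlike faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Gauss-Bonnet formula of Allendoerfer-Weil and Moroianu to polyhedral manifolds of arbitrary signature, with no transversality to the light cone. The terms of the formula may diverge. We renormalize them for every symmetric $2$-tensor which is real-analytic, or has constant rank on each closed face. For totally geodesic faces the divergences are logarithmic, and the only choice involved is a metric on the radical of each face. This yields an identity between volumes and outer angles for all polytopes in all semi-Riemannian space forms. We also prove that in indefinite signature no local formula free of choices exists.
\end{abstract}
\maketitle

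\section{Introduction}

On a Riemannian surface with geodesic sides, the Gauss-Bonnet theorem balances the total curvature against the outer angles. On a Lorentzian surface angles become rapidities, and they are infinite when a side is lightlike. An identity survives nevertheless. Let $M$ be a rectangle in null coordinates, and choose a parallel outer conormal along each side. Then
\begin{equation}\label{rect}
\int_M \kk_g\, dv_g=\sum_p \sgn(c_p)\log|c_p|,
\end{equation}
where $\kk_g$ is the Gaussian curvature and $c_p$ is the inner product of the two conormals at the corner $p$. The individual terms depend on the scale of the conormals, while their sum does not.

In this paper we find the corresponding formula in every dimension and signature, for faces of every codimension. We start from the theorem of Moroianu \cite{Mor}, extending Allendoerfer and Weil \cite{AW}: on a compact polyhedral manifold $M$ with a Riemannian metric $G$,
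\[
\chi(M)=\sum_Y\int_Y\Psi_Y(G).
\]
Here $Y$ runs over the open faces of $M$, the interior included. The explicit densities $\Psi_Y(G)$, recalled in \eqref{psi}, also make sense when $G$ is complex with positive definite real part.

Let now $g$ be any smooth real symmetric $2$-tensor on $M$. The \emph{radical} $K_Y$ of a face $Y$ is the kernel of $g|_{TY}$. The \emph{characteristic set} $\Sigma\subset M$ consists of the points where $g$ is degenerate, or where a nonzero outer normal vector of some closed face is tangent to that face. We call $g$ \emph{tame} if every point has a chart of one of the following types:
\begin{itemize}
\item[(T1)] $g|_{TY}$ has constant rank on the closure of each face $Y$;
\item[(T2)] the coefficients of $g$ are real-analytic.
\end{itemize}
The \emph{finite part} of an asymptotic expansion in powers of $\eps$ and $\log\eps$ is its constant term.

\begin{theorem}\label{main}
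Let $M$ be a compact polyhedral manifold, $g$ a smooth symmetric $2$-tensor and $h$ a Riemannian metric on $M$. For $\eps>0$ set $\Psi_Y^\eps=\Psi_Y(\eps h-ig)$.
\begin{itemize}
\item[(a)] Outside $\Sigma$, the densities $\Psi^\eps_Y$ converge as $\eps\to0$ to smooth densities $\Psi_Y^0$ independent of $h$. If $g$ is Riemannian, then $\Psi_Y^0=\Psi_Y(g)$. For every smooth function $f\geq0$ which is positive on $\Sigma$, the limits $\lim_{\eps\to 0}\Psi_Y((f+\eps)h-ig)$ are smooth, they equal $\Psi^0_Y$ outside the support of $f$, and their integrals add up to $\chi(M)$.
\item[(b)] If $g$ is tame, then $\Psi_Y^\eps$ has an asymptotic expansion in the space of distributions on $M$. Its finite part $\Psi_Y^\ren$ is determined locally by $g$ and $h$, equals $\Psi_Y^0$ outside $\Sigma$, and
\begin{equation}\label{gb}
\chi(M)=\sum_Y\langle\Psi_Y^\ren,1\rangle .
\end{equation}
In charts of type {\rm(T1)}, $\Psi_Y^\ren$ is a density on $Y$, smooth up to the boundary.
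\item[(c)] If $g$ is nondegenerate of signature $(n_+,n_-)$ and the faces are totally geodesic, then $g$ is tame. Up to $o(1)$, $\Psi_Y^\eps$ is a polynomial in $\log\eps$ of degree at most $\min(n_+,n_-)$. The density $\Psi_Y^\ren$ is given by \eqref{geod}, and depends on $h$ only through its restrictions to the radicals of the faces.
\end{itemize}
\end{theorem}

One would like to have \eqref{gb} without the auxiliary metric, and for all smooth $g$. Both are impossible, already in flat space.

\begin{theorem}\label{nogo}
Let $n_+,n_-\geq1$.
\begin{itemize}
\item[(a)] One cannot assign to every full-dimensional convex polytope $M\subset\bR^{n_+,n_-}$ a distribution $\mu_M$ on $M$ with the following three properties: $\langle\mu_M,1\rangle=\chi(M)$; $\mu_M=\sum_Y\Psi_Y^0$ outside $\Sigma$; an isometry of $\bR^{n_+,n_-}$ which maps an open subset of $M$ onto an open subset of $M'$ identifies the restrictions of $\mu_M$ and $\mu_{M'}$.
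\item[(b)] There is a smooth compact polyhedral domain $M\subset\bR^{n_+,n_-}$ for which $\sum_Y\Psi_Y^0$ does not extend from $M\setminus\Sigma$ to a distribution on $M$.
\end{itemize}
\end{theorem}

The paper is organized as follows. Section \ref{scx} rewrites $\Psi_Y^\eps$ as an oscillatory integral over the outer cone of $Y$. Section \ref{sosc} studies such integrals. Its main result, Proposition \ref{tang}, shows that their leading term only sees the radicals, and allows us to define an angle $\alpha(C)$ for a cone $C$ with degenerate faces. Theorems \ref{main} and \ref{nogo} are proved in Section \ref{sgb}.

In Section \ref{scc} we specialize to space forms. Write $\rk Y$ and $\ind Y$ for the rank and the number of negative squares of $g|_{TY}$. Let $dv_Y$ be the positive density defined by $g$ on $TY/K_Y$ and by $h$ on $K_Y$. Call $h$ \emph{adapted} if $h|_{K_Y}$ is parallel along $Y$ for every face $Y$.

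\begin{theorem}\label{space}
Let $M$ be a compact semi-Riemannian polyhedral manifold of constant curvature $\kk$, with totally geodesic faces of arbitrary causal type. For every Riemannian metric $h$,
\begin{equation}\label{cc1}
\frac{\chi(M)}2=\sum_{j\geq0}\frac{\kk^j}{\vol(S^{2j})}\sum_{\rk Y=2j}i^{\ind Y}\int_Y\theta_Y\,dv_Y ,
\end{equation}
where $\theta_Y$ is defined in \eqref{theta} and equals the angle $\alpha(C_Y)$ of the outer cone when $Y$ is nondegenerate. If $h$ is adapted, these angles are constant, the degenerate faces drop out, and
\begin{equation}\label{cc2}
\frac{\chi(M)}2=\sum_{j\geq0}\ \sum_{\dim Y=\rk Y=2j}\kk^j\,\frac{i^{\ind Y}\vol(Y)}{\vol(S^{2j})}\,\alpha(C_Y).
\end{equation}
Adapted metrics exist whenever $M$ immerses isometrically in the flat space, pseudo-sphere or pseudo-hyperbolic space of the same dimension. In particular they exist for all compact polytopes in these spaces.
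\end{theorem}

For Riemannian $g$, formula \eqref{cc2} is \cite[Theorem 1.1]{Mor}. In Lorentzian signature we compute in closed form the terms of the lightlike faces and the dependence of the angles on $h$. It turns out that the real part of \eqref{cc1} then involves no choice.

\subsubsection*{Historical note}
Avez \cite{Av} and Chern \cite{Ch} proved the Gauss-Bonnet formula for closed semi-Riemannian manifolds. Alty \cite{Alt} allowed a smooth boundary whose normal has a fixed causal type, possibly null, on each component. Gilkey and Park \cite{GP} obtained the case of a nondegenerate boundary by analytic continuation through complex metrics, a method which we borrow. The prescription $g+i\eps h$ goes back at least to Louko and Sorkin \cite{LS}. In constant curvature, Su\'arez-Peir\'o \cite{SP} treated de Sitter simplices with Riemannian faces. Cho and Kim \cite{CK} studied complex volumes in the extended hyperbolic space, where faces tangent to the absolute can make the volume infinite.

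The most general results known to us are those of Bernig, Faifman and Solanes \cite{BFS}. They cover polyhedra transversal to the light cone, and symmetric tensors $g$ on a manifold $X$ for which $0$ is a regular value of $g$ on $TX\setminus0$. Their formula needs no auxiliary choice. However, their regularity condition fails as soon as $g$ is degenerate on an open set, as it is on a lightlike face. Theorem \ref{nogo} shows that the formula cannot extend unchanged to such faces.

In dimension $2$, Sorkin \cite{Sor} defined angles for marked null vectors and proved a Gauss-Bonnet theorem with null sides. Our metrics on the radicals generalize his markings. Related terms for null hypersurfaces and for corners of codimension $2$ occur in gravitational actions \cite{LMPS,Can,CP}.

\section{Complex metrics on polyhedral manifolds}\label{scx}

\subsection{Faces and outer cones}
A polyhedral manifold of dimension $d$ has a smooth atlas modeled on closed convex polyhedra in $\bR^d$ with nonempty interior \cite[Section 4]{Mor}. Local statements about faces refer to the faces of the model polyhedron, so the branches of a face whose closure touches itself are treated separately. Smoothness on a face always means smoothness up to its boundary.

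In a chart, the \emph{outer cone} $C_Y\subset N^*Y$ is the set of covectors which vanish on $TY$ and are nonpositive on vectors pointing from $Y$ into $M$. It is a closed polyhedral cone, independent of the base point. It spans $N^*Y$ and is \emph{pointed}, that is, it contains no line. Its faces are the cones $C_Z$ with $\overline Z\supset Y$.

If $g$ is nondegenerate, it identifies $N^*Z$ with $TZ^\perp$. The radical of $g^{-1}$ on $N^*Z$ then becomes $TZ\cap TZ^\perp=K_Z$. So a point $x$ where $g$ is nondegenerate lies in $\Sigma$ if and only if $C_Z\cap K_Z(x)\neq0$ for some face $Z$ with $x\in\overline Z$. The set $\Sigma$ is closed.

\subsection{The Allendoerfer-Weil density}
Consider a vector space with basis $e_1,\ldots,e_k$. Its double forms of types $(j,j)$, $j\geq 0$, form a commutative algebra. For $R$ of type $(2,2)$ and $B$ of type $(1,1)$, let $D(R,B)$ be the coefficient of $(e^1\wedge\ldots\wedge e^k)^{\otimes2}$ in $\exp(R+B)$. Thus $D(0,B)=\det B$ and $D(t^2R,tB)=t^kD(R,B)$, while $D=1$ for $k=0$. We use the same letter for a symmetric bilinear form and for its quadratic form.

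Let $G$ be a complex symmetric $2$-tensor with $\Re G>0$. Then $G$ is invertible and $\Re G^{-1}>0$. We take the holomorphic branch of $\sqrt{\det G}$ which is positive for real $G$. Let $\nabla$ be the Levi-Civita connection of $G$, with curvature $R^\nabla$. On a face $Y$ consider the double forms
\[
R(X,X';U,U')=G(U,R^\nabla(X,X')U'),\qquad A_\xi(X,X')=\xi(\nabla_XX'),\quad \xi\in N^*Y.
\]
Take coordinates $(x',x'')$ with $x''$ constant on $Y$ and $x'$ coordinates on $Y$. Using the bases $\partial_{x'}$ of $TY$ and $dx''$ of $N^*Y$, set
\begin{equation}\label{psi}
\Psi_Y(G)=\frac{|dx'|}{(2\pi)^{d/2}\sqrt{\det G}}\int_{C_Y}D(R,-A_\xi)\,e^{-G^{-1}(\xi)/2}\,d\xi .
\end{equation}
This density is independent of the coordinates, and it does not change when $G$ is multiplied by a positive constant.

\begin{theorem}[{\cite{AW}, \cite[Section 6]{Mor}}]\label{awm}
If $M$ is a compact polyhedral manifold and $G$ is Riemannian, then $\chi(M)=\sum_Y\int_Y\Psi_Y(G)$.
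\end{theorem}

We have written the result with a Gaussian weight, in the manner of \cite{MQ}. To recover the integrals over outer spheres from \cite{Mor}, in either parity of $d$, use polar coordinates on $C_Y$. The term containing $R^j$ acquires the factor $\int_0^\infty t^{d-2j-1}e^{-t^2/2}dt=2^{d/2-j-1}\Gamma(d/2-j)$.

\begin{cor}\label{cx}
Theorem \ref{awm} holds for every complex $G$ with $\Re G>0$.
\end{cor}
\begin{proof}
The function $t\mapsto\sum_Y\int_Y\Psi_Y(\Re G+t\Im G)$ is holomorphic on a strip $|\Re t|<\delta$. It equals $\chi(M)$ for real $t$, hence also for $t=i$.
\end{proof}

The next lemma, a form of Weyl's principle \cite{We}, will reduce degenerate tensors to nondegenerate ones.

\begin{lem}\label{weyl}
Let $U$ be a chart domain and $\tilde G$ a complex symmetric $2$-tensor on $U\times\bR^d$ with $\Re\tilde G>0$, inducing $G$ on $U\times0$. Then $\Psi_Y(G)$ is also given by \eqref{psi} with $G$, $d$, $C_Y$ replaced by $\tilde G$, $2d$, $C_Y\times\bR^d$.
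\end{lem}
\begin{proof}
Both sides are holomorphic in the $2$-jet of $\tilde G$, so we may take $\tilde G$ real. Split a covector orthogonally as $\xi+\eta$, with $\xi\in C_Y$ and $\eta$ conormal to $U\times 0$. Then $\tilde A_{\xi+\eta}=A_\xi+\sum\eta_aB_a$, where the $B_a$ are the second fundamental forms of $U\times0$ in an orthonormal conormal frame. The Gaussian mean of $\exp(-\sum\eta_aB_a)$ is $\exp(\frac12\sum B_a^2)$. The Gauss equation $R=\tilde R+\frac12\sum B_a^2$ ends the proof.
\end{proof}

\subsection{Reduction to an oscillatory integral}
Suppose that $g$ is nondegenerate. Let $q=g^{-1}|_{N^*Y}$, let $R^\eps,A^\eps$ be the double forms of $g+i\eps h$, and set
\[
h_\eps=\tfrac i\eps\big((g+i\eps h)^{-1}-g^{-1}\big).
\]
These tensors are smooth up to $\eps=0$, and $h_0$ is $h$ transported to covectors by $g$. Apply \eqref{psi} to $G=h-ig/\eps$ and substitute $\xi=u/\eps$. We obtain
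\begin{equation}\label{osc}
\Psi_Y^\eps=\frac{|dx'|}{(2\pi\eps)^{d/2}\sqrt{\det(\eps h-ig)}}\int_{C_Y}D(-i\eps R^\eps,-A^\eps_u)\,e^{-h_\eps(u)/2}\,e^{-iq(u)/2\eps}\,du .
\end{equation}
Apart from $\eps^{-d/2}$ and $e^{-iq/2\eps}$, the factors in \eqref{osc} form a Schwartz function of $u$ which depends smoothly on the base point and on small $\eps\geq0$.

\section{Oscillatory integrals on polyhedral cones}\label{sosc}

Let $W$ be a real vector space of dimension $m$, with a Lebesgue measure $du$. Let $q$ be a real quadratic form on $W$ with radical $K$, with $m_+$ positive and $m_-$ negative squares. Put
\[
\rho=m_++m_-,\qquad \sigma(q)=m_+-m_-,\qquad w=\min(m_+,m_-).
\]
Let $C$ be a closed convex polyhedral cone spanning $W$. For a face $F$ of $C$, denote by $K_F$ the radical of $q$ on $\spn F$. For $\phi$ in the Schwartz space $\cS(W)$, set
\[
I_C(\phi)=\int_C\phi(u)\,e^{-iq(u)/2\eps}\,du .
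\]
For each facet $H$ of $C$ choose a linear form $n_H\neq0$ which vanishes on $H$ and is nonpositive on $C$. Give $H$ the measure $du/|dn_H|$. For a vector field $V$ with Schwartz coefficients, the divergence theorem gives
\begin{equation}\label{ibp}
I_C\big(q(u,V)\big)=i\eps\sum_HI_H\big(n_H(V)\big)-i\eps\,I_C(\dv V).
\end{equation}

\subsection{Non-characteristic cones}

\begin{lem}\label{nonchar}
Suppose that $C$ is pointed and that $F\cap K_F=0$ for all faces $F$. Then for every polynomial $P$, the function $Q\mapsto\int_CPe^{-Q/2}du$ extends holomorphically from $\{\Re Q>0\}$ to a neighborhood of $iq$.
\end{lem}
\begin{proof}
We may assume that $m>0$ and that $P$ is homogeneous. Let the polytope $B$ be a compact hyperplane section of $C$ meeting every ray. Radial integration gives a constant multiple of $\int_BPQ^{-a}$, for some $a>0$.

Let $u$ be a zero of $q$ in the relative interior of $B\cap F$. The differential of $q|_{B\cap F}$ does not vanish at $u$, for otherwise $u\in K_F$. A partition of unity therefore yields a vector field $V$ on $B$, tangent to all faces, with $Vq\geq1$ near $\{q=0\}$. We have
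\[
\Re Q(u-isV)=\Re Q(u)+s\,V(\Im Q)+O(s^2).
\]
Away from $\{q=0\}$, the imaginary part of $Q(u-isV)$ stays away from $0$ when $s$ is small and $Q$ is close to $iq$. Hence there are $\delta>0$ and a neighborhood of $iq$ on which $Q(u-isV)\notin(-\infty,0]$ in two cases: when $s=\delta$, and when $0\leq s\leq\delta$ and $\Re Q>0$.

By Stokes' theorem we can replace $B$ by its image under $u\mapsto u-i\delta V$. The lateral boundary contributes nothing, because each facet of $B$ moves inside its complexified affine span, on which holomorphic forms of top degree vanish. The new integral is holomorphic near $iq$.
\end{proof}

\subsection{Asymptotic expansions}
The parameter $x$ below ranges over a relatively open subset of a closed polyhedron.

\begin{prop}\label{exp}
Let $q_x$ and $\phi_x\in\cS(W)$ depend smoothly on $x$. Assume that the rank of $q_x$ on the span of each face of $C$ is independent of $x$. Then there are smooth functions $c_{ab}$ such that, as $\eps\to0$,
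\[
I_C(\phi_x)\sim\eps^{\rho/2}\sum_{a=0}^\infty\sum_{b=0}^{w}c_{ab}(x)\,\eps^{a/2}(\log\eps)^b ,
\]
locally uniformly with all derivatives in $x$.
\end{prop}
\begin{proof}
Work near a point $x_0$. We first reduce to pointed cones, by cutting $C$ with $m$ generic hyperplanes through $0$. Each face of a piece spans either $\spn F$ or a generic subspace $U\subset\spn F$, for some face $F$ of $C$. The rank of $q_{x_0}$ on $U$ is $\min(\dim U,\rk q_{x_0}|_{\spn F})$. This is the largest possible value, so the rank remains constant near $x_0$.

For pointed cones we use induction on $m$, the case $m=0$ being trivial.

\emph{Case 1: $q$ is degenerate.} Choose a smooth nonzero section $v=v(x)$ of the radical. Since $C$ is pointed, we can choose its sign so that $-v\notin C$ near $x_0$. Then $|u+tv|\geq c(|u|+t)-c'$, with $c>0$, for $t\geq0$ and $u$ within distance $1$ of $C$. Multiplying by a cut-off function with bounded derivatives, we get a smooth family $\psi_x\in\cS(W)$ such that
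\[
\psi(u)=-\int_0^\infty\phi(u+tv)\,dt\qquad\text{near }C.
\]
Since $\partial_v\psi=\phi$ on $C$, formula \eqref{ibp} with $V=\psi v$ gives
\begin{equation}\label{rad}
I_C(\phi)=\sum_Hn_H(v)\,I_H(\psi).
\end{equation}
If $n_H(v)\neq0$, then $q$ has the same $m_+$ and $m_-$ on $\spn H$ as on $W$. The induction hypothesis applies.

\emph{Case 2: $q$ is nondegenerate.} Set
\[
J(\phi)=\eps^{-m/2}I_C(\phi)=\int_C\phi(\sqrt\eps\,u)\,e^{-iq(u)/2}\,du.
\]
Differentiate in $\eps$, and apply \eqref{ibp} to the gradient of $\phi$ with respect to $q$:
\begin{equation}\label{ode}
\partial_\eps J(\phi)=\frac i2\,\eps^{-m/2}\sum_HI_H\big(n_H(\grad\phi)\big)-\frac i2\,J(\dv\grad\phi).
\end{equation}
On a facet, either $q$ has rank $m-1$, or it has rank $m-2$ and both $m_+$ and $m_-$ drop by one. By induction, the first term on the right has an expansion in $\eps^{a/2-1}(\log\eps)^b$ with $a\geq0$ and $b\leq w$, and with $b\leq w-1$ when $a=0$. The primitives of these functions are combinations of the terms allowed for $J$.

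Fix $N$. Suppose that for every family $\phi$, the function $J(\phi)$ is a finite sum of allowed terms plus $O(\eps^s)$, locally in the $C^N$ norm in $x$. Differentiation under the integral shows that this holds for $s=-m/2-N-1/4$. Integrating \eqref{ode} gives the same assertion with $s+1$ in place of $s$. Iteration completes the proof.
\end{proof}

Including $\eps$ among the parameters and using Taylor's formula, we see that the proposition also holds when $\phi$ depends smoothly on $\eps\geq0$. For a single form $q$ it holds with no hypothesis.

\subsection{The leading term}
The following estimate requires the amplitude to vanish only to first order.

\begin{prop}\label{tang}
Let $P$ be a polynomial which vanishes on every radical $K_F$ containing $K$. Then $I_C(P\psi)=o(\eps^{\rho/2})$ for all $\psi\in\cS(W)$.
\end{prop}
\begin{proof}
\emph{Step 1: linear algebra.} Let $\flat:W\to W^*$ be the map $u\mapsto q(u,\cdot)$, and put $\cN=\flat(\{q=0\})$. This is the null cone of the dual form on $\flat(W)$, hence an algebraic set.

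Let $U\subset W$ be a subspace of codimension $c$, with annihilator $U^\ann$. Its image $\bar U\subset W/K$ has codimension $\bar c\leq c$, and
\begin{equation}\label{rank}
\rk q|_U=\rho-\bar c-\dim(\bar U\cap\bar U^\perp)\geq\rho-2c .
\end{equation}
Equality holds exactly when $K\subset U$ and $\bar U^\perp\subset\bar U$, that is, when $U^\ann\subset\cN$. In that case the radical of $q|_U$ is $\flat^{-1}(U^\ann)$, which contains $K$.

\emph{Step 2: reduction to orthants.} The dual cone $C^\vee\subset W^*$ is pointed, and its faces span the spaces $(\spn F)^\ann$. In the relative interior of each nonzero face $\Phi$ of $C^\vee$ choose a vector $n_\Phi$. As $\cN$ is algebraic, we can take $n_\Phi\notin\cN$ unless $\spn\Phi\subset\cN$. The cones $\tau$ generated by the $n_\Phi$ along chains of faces, together with $\{0\}$, form a simplicial subdivision of $C^\vee$.

Suppose that $\tau\neq\{0\}$ and $\spn\tau\subset\cN$. The largest face $\Phi$ of the corresponding chain has $n_\Phi\in\cN$, so $\spn\tau\subset\spn\Phi\subset\cN$. By Step 1, $P$ vanishes on $\flat^{-1}(\spn\tau)$. The same is true for $\tau=\{0\}$, since $K=K_C$.

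By inclusion-exclusion, $1_{C^\vee}=\sum c_\tau1_\tau$ for some integers $c_\tau$. Duality preserves linear relations among indicator functions of closed convex cones \cite[Section IV.1]{Bar}, so $1_C=\sum c_\tau1_{\tau^\vee}$. It is therefore enough to treat
\[
C=\{u_1\geq0,\ldots,u_s\geq0\}
\]
in linear coordinates $u_1,\ldots,u_m$, under the following hypothesis. For $S\subset\{1,\ldots,m\}$ let $L_S=\spn(du_j;\,j\in S)$, and let $\Delta$ be the family of those $S\subset\{1,\ldots,s\}$ with $L_S\subset\cN$. Then $P$ vanishes on $\flat^{-1}(L_S)$ for all $S\in\Delta$.

\emph{Step 3: reduction to monomials.} Let $a_1,\ldots,a_m$ be the coordinates on $W^*$ in the basis $du_j$. A polynomial on $W^*$ which vanishes on all $L_S$, $S\in\Delta$, lies in the ideal generated by the monomials $a_S=\prod_{j\in S}a_j$ with $S\notin\Delta$.

Split $W\simeq K\oplus\flat(W)$, expand $P$ in monomials on $K$, and extend the coefficients to polynomials on $W^*$. For $S\in\Delta$ we have $L_S\subset\flat(W)$, so these coefficients vanish on $L_S$. Hence we may assume that $P=a_S$ with $S\notin\Delta$, where now $a_j=q(u,\partial_j)$.

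\emph{Step 4: integration by parts.} For $T\subset\{1,\ldots,s\}$ let $C_T=C\cap\{u_j=0;\,j\in T\}$. By \eqref{rank} and Proposition \ref{exp},
\[
\eps^{|T|}I_{C_T}(\phi)=O\big(\eps^{\rho/2}|\log\eps|^w\big)\qquad\text{for all }\phi\in\cS(W).
\]
For $j\notin T$, apply \eqref{ibp} on $C_T$ to $V=\phi\,\partial_j$. The divergence term is negligible by this estimate, so
\[
\eps^{|T|}I_{C_T}(a_j\phi)=-i\eps^{|T|+1}I_{C_{T\cup\{j\}}}(\phi)+o(\eps^{\rho/2}),
\]
where the first term on the right is absent if $j>s$. Remove the factors of $a_S$ one at a time in this way. If $S\not\subset\{1,\ldots,s\}$, we are done. Otherwise there remains $(-i\eps)^{|S|}I_{C_S}(\psi)$. Since $L_S\not\subset\cN$, the rank of $q$ on $\spn C_S$ is at least $\rho-2|S|+1$. By Proposition \ref{exp}, this last term is also $o(\eps^{\rho/2})$.
\end{proof}

\subsection{Renormalized angles}

\begin{definition}\label{defE}
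Let $h$ be a Euclidean metric on $W$. For a polynomial $P$, let $\cE_C(P)$ be the finite part of
\[
(2\pi)^{-m/2}\sqrt{\det(h+iq/\eps)}\int_CP\,e^{-(h+iq/\eps)/2}\,du ,
\]
the determinant and the measure being taken in the same basis. The \emph{angle} of $C$ is $\alpha(C)=\cE_C(1)$.
\end{definition}

Call a basis of $W$ \emph{normalized} if it consists of an $h$-orthonormal basis of $K$ and a $q$-orthonormal basis of a complement. In such a basis,
\begin{equation}\label{det}
\sqrt{\det(h+iq/\eps)}=e^{i\pi\sigma(q)/4}\,\eps^{-\rho/2}\,(1+O(\eps)).
\end{equation}
Thus the expression in Definition \ref{defE} is a polynomial in $\log\eps$ of degree at most $w$, plus $o(1)$.

\begin{cor}\label{dep}
The number $\cE_C(P)$ depends on $h$ and $P$ only through their restrictions to the radicals $K_F$ which contain $K$.
\end{cor}
\begin{proof}
Join two pairs with the same restrictions by a segment $(h_s,P_s)$. A normalized basis for one value of $s$ is normalized for all. By Proposition \ref{exp}, the finite part commutes with $\partial_s$. The derivative of the amplitude is $(\dot P_s-\frac12\dot h_sP_s)e^{-h_s/2}$, and Proposition \ref{tang} applies to it.
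\end{proof}

If $q$ is positive definite we may take $h=q$, so $\alpha(C)$ is the fraction of the unit sphere contained in $C$.

\begin{example}\label{quad}
Let $C$ be spanned by two null vectors $a,b$ in a Lorentzian plane, and put $c=q(a,b)$. By Corollary \ref{dep} we may assume $h(a,b)=0$. Analytic continuation of the Euclidean formula for the angle gives $\frac14-\frac i{2\pi}\operatorname{arsinh}\frac{c}{\eps|a|_h|b|_h}$, hence
\[
\alpha(C)=\frac14-\frac{i\sgn c}{2\pi}\,\log\frac{2|c|}{|a|_h|b|_h}.
\]
Up to normalization and conjugation, this is Sorkin's angle \cite[Section 6]{Sor}. Products of such cones show that the power $(\log\eps)^w$ does occur.
\end{example}

\section{The Gauss-Bonnet formula in arbitrary signature}\label{sgb}

By Corollary \ref{cx},
\begin{equation}\label{all}
\chi(M)=\sum_Y\int_Y\Psi_Y^\eps\qquad\text{for every }\eps>0 .
\end{equation}

\subsection{Smooth tensors}

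\begin{proof}[Proof of Theorem \ref{main}(a)]
At a point $x\in\overline Y\setminus\Sigma$, the cone $C_Y$ and the form $g_x^{-1}$ satisfy the hypothesis of Lemma \ref{nonchar}. So \eqref{psi} extends to a holomorphic function of the $2$-jet of $G$, defined when the value of $G$ is close to $-ig_x$. Evaluating it on the jets of $-ig$ defines $\Psi_Y^0$ near $x$, and $\Psi_Y^\eps=\Psi^0_Y+O(\eps)$ there.

If $g$ is Riemannian, then $\Psi_Y(cg)$ is holomorphic in $c$ for $\Re c>0$ and constant for real $c$. Taking $h=g$ gives $\Psi_Y^0=\Psi_Y(g)$.

Every point of $M$ either satisfies $f>0$, or satisfies $f=0$ and lies outside $\Sigma$. In both cases $\Psi_Y((f+\eps)h-ig)$ is smooth up to $\eps=0$ near that point. Since $M$ is compact, we may pass to the limit in Corollary \ref{cx}.
\end{proof}

\subsection{Tame tensors}

\begin{proof}[Proof of Theorem \ref{main}(b)]
It suffices to prove that $\int_Yf\Psi_Y^\eps$ has an asymptotic expansion when $f\in C^\infty(M)$ is supported in a small chart. Indeed, its coefficients are then distributions by the Banach-Steinhaus theorem. They are local in $(g,h)$ because $\Psi_Y^\eps$ is. The finite part equals $\Psi^0_Y$ outside $\Sigma$ by (a), and \eqref{gb} is the finite part of \eqref{all}.

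Let $U$ be the chart domain. On $U\times\bR^d$ consider
\[
\tilde g=g+2\sum dx_a\,dy_a,\qquad\tilde h=h+\sum dy_a^2 .
\]
The tensor $\tilde g$ is nondegenerate. By Lemma \ref{weyl} and \eqref{osc},
\[
\Psi_Y^\eps=\eps^{-d}\,|dx'|\int_{C}\phi(\eps,x,u)\,e^{-iq_x(u)/2\eps}\,du,\qquad C=C_Y\times\bR^d .
\]
Here $q_x$ is the restriction of $\tilde g_x^{-1}$, and $\phi$ is a Schwartz function of $u$, smooth in $x\in\overline Y$ and $\eps\geq0$. The radical of $q_x$ on the span of the face $C_Z\times\bR^d$ is isomorphic to $K_Z(x)$. In a chart of type (T1), Proposition \ref{exp} therefore gives an expansion with smooth coefficients.

In a chart of type (T2), the phase $q_x(u)$ is analytic in $(x,u)$. By Taylor's formula in $\eps$, we only need to expand
\[
I(\eps,\phi)=\int_{\overline Y\times C}\phi(x,u)\,e^{-iq_x(u)/2\eps}\,dx'\,du
\]
for $\phi$ compactly supported in $x$ and Schwartz in $u$. We may assume $q\not\equiv0$.

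Suppose first that $\phi$ has compact support, and localize. Near a point where $q\neq0$, integrate by parts along the Euler field in $u$, which is tangent to all faces. This gives $O(\eps^\infty)$. Near a zero of $q$, apply Hironaka's theorem, as in \cite{At}, to the product of $q$ and the affine functions defining $\overline Y\times C$. It provides a proper analytic modification on which each of these functions is locally a monomial times a unit. The integral becomes a finite sum of integrals
\[
\int_{\bR_+^n}\psi(y)\,e^{\pm iy_1^{\gamma_1}\cdots y_n^{\gamma_n}/\eps}\,dy,\qquad\psi\in C_c^\infty(\bR^n),\quad \gamma\neq0 .
\]
These have complete expansions in $\eps^{a/N}(\log\eps)^b$, with $a\geq0$, $b<n$ and $N$ depending only on $\gamma$; see \cite[Chapter 7]{AGV}. So $I(\eps,\phi)$ has an expansion. For $\phi$ supported in a fixed compact set, the Banach-Steinhaus theorem bounds each coefficient, and the constant in each remainder estimate, by some $C^k$ norm of $\phi$.

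For general $\phi$, a dyadic partition gives $\phi(x,u)=\sum_{j\geq0}\phi_j(x,2^{-j}u)$. The $\phi_j$ are supported in a fixed compact set, and all their $C^k$ norms decay faster than any power of $2^{-j}$. Since
\[
I(\eps,\phi)=\sum_j2^{j\dim C}\,I(4^{-j}\eps,\phi_j),
\]
the expansions and their remainder estimates can be summed over $j$.
\end{proof}

\begin{example}
Let $g$ be nondegenerate and let $Y$ be a null hyperface, possibly curved. The function $Q=(\eps h-ig)^{-1}(dx'')$ has a simple zero at $\eps=0$. The term of \eqref{psi} containing $R^j$ is $Q^{j-d/2}$ times a function holomorphic at $\eps=0$. For even $d$, the density $\Psi^\ren_Y$ is thus the constant term of a Laurent series with a pole of order at most $d/2$. For odd $d$, it vanishes.
\end{example}

\subsection{Totally geodesic faces}
Assume that $g$ is nondegenerate, with connection $\nabla$ and curvature form $R$, and that $A=0$ on every face. Then $TY$ and $K_Y$ are parallel along $\overline Y$, so all charts are of type (T1). Since $R^\nabla(X,X')$ preserves $TY$ for $X,X'\in TY$, the restriction of $R$ to $Y$ vanishes whenever one argument lies in $K_Y$. Thus $g$ and $R$ descend to $\bar g$ and $\bar R$ on $TY/K_Y$. Put $\Pf(\bar R)=D(\bar R,0)/\det\bar g$.

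Let $R'$ and $A'$ be the derivatives at $t=0$ of the double forms of $g+th$. Identifying covectors with vectors by $g$, we have
\begin{equation}\label{var}
\begin{aligned}
2A'_u(X,X')&=(\nabla_Xh)(X',u)+(\nabla_{X'}h)(X,u)-(\nabla_uh)(X,X'),\\
R'(X,X';U,U')&=h(U,R^\nabla(X,X')U')+(\nabla_XA')_U(X',U')-(\nabla_{X'}A')_U(X,U'),
\end{aligned}
\end{equation}
where the first line defines $A'$ as a $3$-tensor on $M$. With $r=\dim K_Y$, set
\begin{equation}\label{theta}
\theta_Y=(2\pi)^{-r/2}\,\cE_{C_Y}\Big(u\mapsto D\big(R'|_{K_Y},-iA'_u|_{K_Y}\big)\Big).
\end{equation}
Here $D$ is taken in an $h$-orthonormal basis of $K_Y$, and $\cE_{C_Y}$ refers to the forms $g$ and $h$ on $TY^\perp$. If $r=0$, then $\theta_Y=\alpha(C_Y)$. We shall prove that
\begin{equation}\label{geod}
\Psi_Y^\ren=\begin{cases}i^{\ind Y}(2\pi)^{-j}\Pf(\bar R)\,\theta_Y\,dv_Y&\text{if }\rk Y=2j,\\ 0&\text{if $\rk Y$ is odd.}\end{cases}
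\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $k=\dim Y$ and $e=\rk Y=k-r$. The form $q$ has rank $d-k-r$. At a given point choose linear coordinates for which the bases $\partial_{x'}$ of $TY$ and $dx''$ of $N^*Y\simeq TY^\perp$ are both normalized, with the same basis of $K_Y$. Then $|dx'|=dv_Y$ and $|\det g|=1$ at that point. Moreover $\sigma(g)=\sigma(\bar g)+\sigma(q)$.

We have $-i\eps R^\eps=-i\eps R+\eps^2R'+O(\eps^3)$ and $-A^\eps=-i\eps A'+O(\eps^2)$. Hence $D(-i\eps R^\eps,-A^\eps_u)$ is the coefficient of
\[
\sum_{2j\leq e}\eps^{k-j}\,\frac{(-iR)^j}{j!}\Big(\exp(R'-iA'_u)_{[k-2j]}+O(\eps)\Big),
\]
where the subscript selects the component of type $(k-2j,k-2j)$. By Proposition \ref{exp}, the term of index $j$ contributes to \eqref{osc} an expansion beginning with the power
\[
\eps^{-d/2}\,\eps^{k-j}\,\eps^{(d-k-r)/2}=\eps^{e/2-j},
\]
with logarithms of degree at most $\min(n_+,n_-)$. This proves the assertion on the divergence. It also shows that only a term with $2j=e$ can contribute to the finite part.

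In that term $R^j$ has top degree on $TY/K_Y$, so only the restriction of the other factor to $K_Y$ matters. Since $\det(\eps h-ig)^{-1/2}=e^{i\pi\sigma(g)/4}+O(\eps)$, formula \eqref{det} gives
\[
\Psi_Y^\ren=(2\pi)^{-j}(-i)^je^{i\pi\sigma(\bar g)/4}\,D(\bar R,0)\,\theta_Y\,dv_Y .
\]
Now $\sigma(\bar g)=2j-2\ind Y$ and $\det\bar g=(-1)^{\ind Y}$, which yields \eqref{geod}.

By Corollary \ref{dep}, the function $\theta_Y$ involves $h(u)$ and $A'_u|_{K_Y}$ only for $u$ in a radical $K_Z\supset K_Y$, with $\overline Z\supset Y$. For such $u$, the three vectors in the first line of \eqref{var} lie in $K_Z$. This bundle is tangent to $Z$ and parallel along $\overline Z$. So $A'_u|_{K_Y}$ is a linear expression in the covariant derivative of $h|_{K_Z}$ along $\overline Z$. In the same way, the second line of \eqref{var} expresses $R'|_{K_Y}$ through $h|_{K_Y}$ and its second covariant derivative along $Y$. Hence \eqref{geod} depends only on the restrictions of $h$ to the radicals.
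\end{proof}

\subsection{Two obstructions}

\begin{proof}[Proof of Theorem \ref{nogo}]
Split off a Lorentzian plane with metric $2\,dx_1dx_2$, and let $B$ be a box with orthonormal edges in its orthogonal complement. For a domain $M$ in the plane, the characteristic set of $M\times B$ is $\Sigma\times B$. The densities \eqref{psi} are multiplicative for product metrics, and those of $B$ have total integral $1$. Pushing forward from $M\times B$ to $M$ reduces both statements to the plane.

(a) Suppose that $\mu$ exists. For $t>1$, let $M_t$ be the triangle with vertices $(0,0)$, $(1,0)$ and $(t,1)$. Its characteristic set is the closed side on $x_2=0$. Outside this side, $\mu_{M_t}$ is a point mass $\alpha_t$ at $(t,1)$.

Near an interior point of the null side, translation invariance forces
\[
\mu_{M_t}=\sum_n c_n\,\delta^{(n)}(x_2)\,|dx_1dx_2|,
\]
a finite sum with constant coefficients. A boost of ratio $\lambda$ centered at that point multiplies the term of index $n$ by $\lambda^{n+1}$. So all $c_n$ vanish, and $\mu_{M_t}$ is supported at the three vertices.

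As $t$ varies, the germs of $M_t$ at $(0,0)$ are related by boosts, and so are the germs at $(1,0)$. The masses at these two vertices are thus independent of $t$. The total mass is $1$, so $\alpha_t$ is constant too. But the outer cone at $(t,1)$ is spanned by $-dx_1+t\,dx_2$ and $dx_1-(t-1)dx_2$. Analytic continuation of the Euclidean formula gives
\[
\cos^2(2\pi\alpha_t)=\frac{(2t-1)^2}{4t(t-1)},
\]
which is not constant.

(b) Let $M$ be a smooth compact domain given near the origin by $x_2\geq\varphi(x_1)$, where $\varphi(0)=0$ and $\varphi'(x_1)=\exp(-e^{1/x_1^2})$ for $x_1\neq0$. The origin is an isolated point of $\Sigma$. The interior density vanishes. On the boundary, for small $x_1>0$, formula \eqref{psi} gives
\[
\Psi^0_{\partial M}=\frac i{4\pi}\,\frac{\varphi''}{\varphi'}\,|dx_1|=\frac i{2\pi}\,x_1^{-3}e^{1/x_1^2}\,|dx_1| .
\]
Pair this with a rescaled nonnegative bump function of radius $\delta/2$ centered at $(\delta,\varphi(\delta))$. The result grows faster than every power of $1/\delta$, while the $C^k$ norm of the bump is $O(\delta^{-k})$. No distribution on $M$ behaves in this way.
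\end{proof}

\section{Constant curvature and geodesic faces}\label{scc}

\subsection{Arbitrary signature}

\begin{proof}[Proof of Theorem \ref{space}]
On a face of rank $2j$ we have $\bar R=\frac\kk2\bar g^2$, so
\[
(2\pi)^{-j}\Pf(\bar R)=\frac{(2j)!\,\kk^j}{(4\pi)^j\,j!}=\frac{2\kk^j}{\vol(S^{2j})}.
\]
Thus \eqref{cc1} follows from \eqref{gb} and \eqref{geod}.

Let $h$ be adapted. By \eqref{var}, $A'_u|_{K_Y}=0$ whenever $u\in K_Z\supset K_Y$. Also $R'|_{K_Y}=0$: the derivatives of $h|_{K_Y}$ vanish, and so does $R^\nabla(X,X')U'=\kk\,(g(X',U')X-g(X,U')X')$ for vectors in $K_Y$. If $K_Y\neq0$, Corollary \ref{dep} now gives $\theta_Y=0$.

Parallel transport along $Y$ preserves $g$ and the tangent spaces of the adjacent hyperfaces, with their coorientations. It therefore preserves the outer cone. It also preserves the metrics $h|_{K_Z}$. By Corollary \ref{dep}, the angle $\alpha(C_Y)$ is constant along $Y$. This proves \eqref{cc2}.

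Finally, let $M$ be immersed isometrically in a flat vector space of dimension $d$, or in a quadric $\{\langle x,x\rangle=1/\kk\}$ inside a flat vector space of dimension $d+1$. Let $v$ be a parallel section of $K_Y$ along a curve in $Y$ with velocity $X$. Its derivative in the vector space is $\nabla_Xv-\kk\,g(X,v)\,x=0$, so $v$ is a constant vector. Hence every constant Euclidean metric on the vector space induces an adapted metric on $M$.
\end{proof}

\subsection{Lorentzian signature}
In Lorentzian signature, a degenerate subspace is positive semi-definite and its radical is a line. For a cone $C$ and a vector $\ell$, put $s_C(\ell)=1_C(\ell)-1_C(-\ell)$, and let $C/\ell$ be the image of $C$ modulo $\bR\ell$.

\begin{lem}\label{lor}
In the setting of Definition \ref{defE}, let $C$ be pointed.
\begin{itemize}
\item[(a)] Suppose that $q\geq0$ and $K=\bR\ell$, with $|\ell|_h=1$. Then for every linear form $\lambda$,
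\[
\cE_C(\lambda)=(2\pi)^{-1/2}\,s_C(\ell)\,\alpha(C/\ell)\,\lambda(\ell).
\]
\item[(b)] Suppose that $q$ is Lorentzian. For each degenerate facet $H$, write $n_H=q(\nu_H,\cdot)$. Then
\[
\alpha(C)+\frac i{2\pi}\sum_{H\ \mathrm{degenerate}}s_H(\nu_H)\,\alpha(H/\nu_H)\log|\nu_H|_h
\]
is independent of $h$. In particular, so is $\Re\alpha(C)$.
\end{itemize}
The angles of the quotient cones are ordinary Euclidean angles.
\end{lem}
\begin{proof}
We use the measures of normalized bases.

(a) The formula is even in $\ell$, so assume $-\ell\notin C$. Apply \eqref{rad} with $v=\ell$ and $\phi=\lambda e^{-h/2}$, for which $\psi(0)=-\lambda(\ell)$. A facet with $n_H(\ell)\neq0$ projects isometrically into $W/K$, and $|n_H(\ell)|$ times its measure is the Euclidean one. On its span, $\psi-\psi(0)e^{-q/2}$ is a sum of linear forms times Schwartz functions, so it is negligible by Proposition \ref{tang}. Evaluating the remaining Gaussian integrals, we get
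\[
\cE_C(\lambda)=-(2\pi)^{-1/2}\lambda(\ell)\sum_H\sgn(n_H(\ell))\,\alpha(H).
\]
The projections of the facets with $n_H(\ell)<0$ tile $C/\ell$. Those with $n_H(\ell)>0$ tile it too if $\ell\notin C$, and there are none if $\ell\in C$. This proves (a).

(b) Under a variation of $h$ we have $\dot\alpha(C)=-\frac12\cE_C(\dot h)$. Write $\dot h(u,u')=q(u,Lu')$ and apply \eqref{ibp} to $V=e^{-h/2}Lu$. By Proposition \ref{exp}, only the facets of rank $m-2$ contribute to the finite part. Scale $\nu_H$ to have unit length at the instant considered. The measure on $H$ is then that of a normalized basis, and $\sigma(q|_{\spn H})=\sigma(q)$. By (a),
\[
\cE_C(\dot h)=\frac i{\sqrt{2\pi}}\sum_H\cE_H\big(\dot h(\nu_H,\cdot)\big)=\frac i{2\pi}\sum_Hs_H(\nu_H)\,\alpha(H/\nu_H)\,\dot h(\nu_H).
\]
Since $\frac12\dot h(\nu_H)$ is the derivative of $\log|\nu_H|_h$, the claim follows.
\end{proof}

\begin{cor}\label{lorcc}
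In Theorem \ref{space}, let $g$ be Lorentzian and $h$ arbitrary. On a lightlike face $Y$, let $\ell$ be a local $h$-unit section of $K_Y$, and define $\kappa$ by $\nabla_\ell\ell=\kappa\ell$. Then
\begin{equation}\label{null}
\theta_Y=\frac i{2\pi}\,s_{C_Y}(\ell)\,\alpha(C_Y/\ell)\,\kappa .
\end{equation}
On a spacelike face, $\Re\alpha(C_Y)$ is constant and independent of $h$. Counting vertices as spacelike, we have
\[
\frac{\chi(M)}2=\sum_{j\geq0}\ \sum_{\substack{Y\ \mathrm{spacelike}\\ \dim Y=2j}}\kk^j\,\frac{\vol(Y)}{\vol(S^{2j})}\,\Re\alpha(C_Y).
\]
\end{cor}
\begin{proof}
The polynomial in \eqref{theta} is the linear form $-iA'_u(\ell,\ell)$. By \eqref{var}, its value at $u=\ell$ is $-\frac i2(\nabla_\ell h)(\ell,\ell)=i\kappa$. So Lemma \ref{lor}(a) gives \eqref{null}. The assertion on $\Re\alpha(C_Y)$ follows from Lemma \ref{lor}(b) and parallel transport. In \eqref{cc1}, the lightlike faces contribute purely imaginary terms by \eqref{null}. So do the timelike faces, which have $\ind Y=1$ and Euclidean outer cones. It remains to take real parts.
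\end{proof}

The proof of \eqref{null} does not use constant curvature. For the rectangle from the introduction, choose $h$ so that the parallel conormals have unit length. The sides then contribute nothing, and Example \ref{quad} turns the imaginary part of \eqref{gb} into \eqref{rect}.

\section{Closing remarks}

In indefinite signature, Theorem \ref{nogo} shows that some auxiliary choice is unavoidable. It also shows that for general smooth faces the regularization in Theorem \ref{main}(a) cannot be concentrated on $\Sigma$.

For totally geodesic faces we have reduced the choice to metrics on the radicals. For curved faces our result is less precise. In charts of type (T1), the renormalized densities depend on $h$ only through its $2$-jet at the points of $\Sigma$, and in charts of type (T2) only through its germ along $\Sigma$. We do not know whether some other local formula for curved degenerate faces depends only on metrics on the radicals.

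\begin{thebibliography}{99}

\bibitem{AW} C.~B.~Allendoerfer, A.~Weil, \emph{The Gauss-Bonnet theorem for Riemannian polyhedra}, Trans. Amer. Math. Soc. \textbf{53} (1943), 101--129.

\bibitem{Alt} L.~J.~Alty, \emph{The generalized Gauss-Bonnet-Chern theorem}, J. Math. Phys. \textbf{36} (1995), 3094--3105.

\bibitem{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade, A.~N.~Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem{At} M.~F.~Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

\bibitem{Av} A.~Avez, \emph{Formule de Gauss-Bonnet-Chern en m\'etrique de signature quelconque}, C. R. Acad. Sci. Paris \textbf{255} (1962), 2049--2051.

\bibitem{Bar} A.~Barvinok, \emph{A course in convexity}, Graduate Studies in Mathematics \textbf{54}, Amer. Math. Soc., 2002.

\bibitem{BFS} A.~Bernig, D.~Faifman, G.~Solanes, \emph{Curvature measures of pseudo-Riemannian manifolds}, J. Reine Angew. Math. \textbf{788} (2022), 77--127; arXiv:1910.09635.

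\bibitem{Can} P.~A.~Cano, \emph{Lovelock action with nonsmooth boundaries}, arXiv:1803.00172.

\bibitem{CP} S.~Chakraborty, K.~Parattu, \emph{Null boundary terms for Lanczos-Lovelock gravity}, arXiv:1806.08823.

\bibitem{Ch} S.~S.~Chern, \emph{Pseudo-Riemannian geometry and the Gauss-Bonnet formula}, An. Acad. Brasil. Ci. \textbf{35} (1963), 17--26.

\bibitem{CK} Y.~Cho, H.~Kim, \emph{The analytic continuation of hyperbolic space}, arXiv:math/0612372.

\bibitem{GP} P.~Gilkey, J.~H.~Park, \emph{A proof of the Chern-Gauss-Bonnet theorem for indefinite signature metrics using analytic continuation}, arXiv:1405.7613.

\bibitem{LMPS} L.~Lehner, R.~C.~Myers, E.~Poisson, R.~D.~Sorkin, \emph{Gravitational action with null boundaries}, arXiv:1609.00207.

\bibitem{LS} J.~Louko, R.~D.~Sorkin, \emph{Complex actions in two-dimensional topology change}, Classical Quantum Gravity \textbf{14} (1997), 179--204.

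\bibitem{MQ} V.~Mathai, D.~Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

\bibitem{Mor} S.~Moroianu, \emph{Higher transgressions of the Pfaffian}, Rev. Mat. Iberoam. \textbf{38} (2022), 1425--1452; arXiv:2011.06538.

\bibitem{Sor} R.~D.~Sorkin, \emph{Lorentzian angles and trigonometry including lightlike vectors}, arXiv:1908.10022.

\bibitem{SP} E.~Su\'arez-Peir\'o, \emph{A Schl\"afli differential formula for simplices in semi-Riemannian hyperquadrics, Gauss-Bonnet formulas for simplices in the de Sitter sphere and the dual volume of a hyperbolic simplex}, Pacific J. Math. \textbf{194} (2000), 229--255.

\bibitem{We} H.~Weyl, \emph{On the volume of tubes}, Amer. J. Math. \textbf{61} (1939), 461--472.

\end{thebibliography}

\end{document}
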